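\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Pm}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[A short proof of homogenization for the G-equation]{A short proof of homogenization for the G-equation with incompressible random drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the G-equation homogenizes almost surely when the drift is stationary, ergodic, bounded, divergence-free and of mean zero. This was shown by Nolen and Novikov in the plane, under a growth condition on the stream function, and by Cardaliaguet and Souganidis in every dimension. Our proof works in every dimension and needs no growth condition. The large-scale bound on travel times comes from compactness in $BV$, and their limit from Kingman's theorem applied to a first-return map.
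\end{abstract}

\maketitle

\section{Introduction}

This note concerns the limit $\eps\to0$ in the problem
\begin{equation}\label{Geq}
u^\eps_t+V(x/\eps,\omega)\cdot Du^\eps=|Du^\eps|\quad\text{in }(0,\infty)\times\R^d,\qquad u^\eps(0,\cdot)=u_0,
\end{equation}
where $V$ is a random vector field and $d\ge2$. In combustion theory \eqref{Geq} is known as the G-equation. A level set of $u^\eps$ stands for a thin flame that burns at unit speed while a fluid carries it along \cite{Pe}. The fluid may be faster than the flame, and then the Hamiltonian is not coercive.

Our standing assumptions are those of Nolen and Novikov \cite{NN}. A jointly measurable, measure-preserving, ergodic group $\{\pi_x\}_{x\in\R^d}$ acts on a probability space $(\Omega,\mathcal F,\Pm)$, and $V(x,\omega)=\hat V(\pi_x\omega)$ for a bounded random vector $\hat V$. Almost surely $V(\cdot,\omega)$ is $C^1$ and bounded by a constant $V_\infty$. We discard the invariant null set on which this fails, and put $\Lambda=1+V_\infty$. No uniform bound on $DV$ is assumed.

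\begin{theorem}\label{thm:main}
Suppose that $\dv V=0$ almost surely and that $\E[\hat V]=0$. There is a deterministic convex function $\bar H$, positively homogeneous of degree one, with
\[
|p|\le \bar H(p)\le\Lambda|p|\qquad(p\in\R^d),
\]
for which the following holds with probability one. For every bounded uniformly continuous $u_0$, the viscosity solutions $u^\eps$ of \eqref{Geq} converge locally uniformly in $[0,\infty)\times\R^d$ to the viscosity solution of
\begin{equation}\label{eff}
\bar u_t=\bar H(D\bar u),\qquad \bar u(0,\cdot)=u_0.
\end{equation}
\end{theorem}

The case $d=2$ contains all of the main result of \cite[Theorem 1.1]{NN}. That result assumes in addition a growth condition on the stream function, and gives $\bar H(p)\ge|p|$ only under an isotropy hypothesis.

As in \cite{NN}, we work with the associated control problem. Call a Lipschitz path $X$ \emph{admissible} if $|X'+V(X)|\le1$ almost everywhere. The reachable set and the travel time are
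\[
\Gamma_{x,t}=\{X(t): X\text{ admissible},\ X(0)=x\},\qquad
\tau(x,y)=\inf\{t\ge0: y\in\Gamma_{x,t}\}\in[0,\infty].
\]
For the drift $V(\cdot/\eps)$ we denote them by $\Gamma^\eps_{x,t}$ and $\tau_\eps$, so that $\tau_\eps(x,y)=\eps\tau(x/\eps,y/\eps)$. If $\bar H(p)=\max_{v\in W}p\cdot v$ with $W$ compact and convex, the standard control formula \cite[Chapter III]{BCD} represents the solutions of \eqref{Geq} and \eqref{eff} as
\begin{equation}\label{control}
u^\eps(t,x)=\max_{\Gamma^\eps_{x,t}}u_0,\qquad \bar u(t,x)=\max_{x+tW}u_0 .
\end{equation}

Directly from the definitions,
\[
\tau(x,z)\le\tau(x,y)+\tau(y,z),\quad \tau(x,y)\ge\frac{|x-y|}{\Lambda},\quad \tau(x+z,y+z,\omega)=\tau(x,y,\pi_z\omega).
\]
Admissibility means that $|X(t)-X(s)+\int_s^tV(X)|\le t-s$ for all $s<t$, and this survives locally uniform limits of $X$ and $V$. By the Arzel\`a--Ascoli theorem, $\Gamma_{x,t}$ is therefore a nonempty compact subset of the closed ball $B_{\Lambda t}(x)$, finite travel times are attained, and $\tau$ is lower semicontinuous in $(x,y,V)$. The last property gives the measurability in $\omega$ of all quantities used below.

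Random Hamilton--Jacobi equations that are convex and coercive were homogenized in \cite{So,RT}, and the periodic G-equation in \cite{CNS,XY}. For the random G-equation there are two obstacles. The first is to bound $\tau$ from above. Nolen and Novikov do this in the plane, using closed streamlines of a modified flow. Cardaliaguet and Souganidis \cite{CS} proved a controllability estimate in all dimensions. Burago, Ivanov and Novikov \cite{BIN} and Feldman \cite{Fe} obtained quantitative bounds, also for time-dependent drifts, by estimating the flux of $V$ through the reachable part of the boundary of a cube.

The second obstacle is that $\tau$ need not be integrable, so the subadditive ergodic theorem does not apply to it directly. The growth condition in \cite{NN} rules this out. In \cite{CS} travel times are instead sampled along an auxiliary trajectory, which is driven by a random control and analyzed with Kakutani's ergodic theorem. An appendix there simplifies this second step when $d=2$. For $C^{1,1}$ drifts, Theorem \ref{thm:main} is contained in \cite{CS}, so the contribution of this note is the proof.

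We deal with the first obstacle by passing to the limit. The function $\theta=\tau_\eps(x,\cdot)$, truncated, satisfies the linear inequalities
\[
a\cdot D\theta\le1+\dv\big(\theta\,V(\cdot/\eps)\big),\qquad |a|\le1 .
\]
They make $\theta$ compact in $L^1_{\rm loc}$. Since $V(\cdot/\eps)$ tends weakly to zero, the last term disappears and every limit is $1$-Lipschitz. For the second obstacle we apply Kingman's theorem to the first-return map of a good event, where Kac's inequality supplies the integrability. The argument uses no stream function, flux estimate, random control or moment bound.

Several ingredients come from earlier work. The division into a criterion and its verification follows \cite{NN}, and so does the use of the Brunn--Minkowski inequality in Section \ref{sec:vol}. The derivation of a $BV$ bound from constant controls appears in Burago's paper \cite[proof of Lemma 8]{Bu} on a different question, where controllability is quoted from \cite{BIN}. Forward and backward reachable sets are used to pass from most points to all points in \cite{BIN,Fe}. First-return maps were used for shape theorems in percolation by Garet and Marchand \cite{GM}. Moving the base point to a nearby good point is a device from \cite{KRV}, also used in \cite{NN}. We prove everything we need from these sources.

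Here is the criterion. It does not involve the divergence or the mean of $V$.

\begin{theorem}\label{thm:crit}
Suppose there is a constant $L>0$ such that, with probability one,
\begin{equation}\label{crit}
\gamma(R):=\sup_{x,y\in B_R(0)}\big(\tau(x,y)-L|x-y|\big)=o(R)\qquad\text{as }R\to\infty .
\end{equation}
Then the conclusion of Theorem \ref{thm:main} holds, with $|p|/L\le\bar H(p)\le\Lambda|p|$.
\end{theorem}

Under the hypotheses of Theorem \ref{thm:main} we will verify \eqref{crit} with $L=1$, which is a form of the controllability estimate of \cite{CS}. The next observation is not needed for that. It shows that Theorem \ref{thm:crit} also gives the convergence asserted in the conditional result \cite[Theorem 1.3]{NN}, without its moment hypothesis.

\begin{proposition}\label{prop:NN}
If $\limsup_{R\to\infty}R^{-1}\sup_{x,y\in B_R(0)}\tau(x,y)<\infty$ almost surely, then \eqref{crit} holds almost surely for some constant $L$.
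\end{proposition}

Section \ref{sec:limit} identifies the limit of $\tau_\eps$, and Section \ref{sec:hom} deduces Theorem \ref{thm:crit}. Section \ref{sec:vol} bounds the volume of reachable sets from below. Section \ref{sec:upper} contains the compactness argument and the proofs of Theorem \ref{thm:main} and Proposition \ref{prop:NN}.

\section{The large-scale limit of the travel times}\label{sec:limit}

We assume \eqref{crit} in this section and the next.

\begin{lemma}\label{lem:shape}
There is a deterministic convex function $q$, positively homogeneous of degree one, with $|p|/\Lambda\le q(p)\le L|p|$, such that almost surely $\tau_\eps(x,y)\to q(y-x)$ locally uniformly in $(x,y)$ as $\eps\to0$.
\end{lemma}

We use three classical theorems. The last two do not require ergodicity.

\begin{itemize}
\item \emph{The ergodic theorem} \cite[Theorem 7.2]{JKO}. If $f$ is bounded and measurable on $\Omega$, then almost surely the functions $x\mapsto f(\pi_{x/\eps}\omega)$ converge to $\E[f]$ weakly-$*$ in $L^\infty(\R^d)$.
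\item \emph{The Poincar\'e--Kac theorem} \cite[Chapter 1]{Kr}. Under an invertible map preserving $\Pm$, almost every point of an event $G$ returns to $G$ infinitely often. The first-return map preserves $\Pm|_G$, and the first return time $n_1$ satisfies $\int_Gn_1\,d\Pm\le1$.
\item \emph{Kingman's theorem} \cite{Ki}. If $S$ preserves a finite measure, the $f_k\ge0$ are measurable, $f_1$ is integrable, and $f_{j+k}\le f_j+f_k\circ S^j$, then $f_k/k$ has a finite limit almost everywhere.
\end{itemize}

Apply the first to $f=\mathbf 1_E$, where $\Pm(E)>0$. Almost surely, each ball meets $\{z:\pi_{z/\eps}\omega\in E\}$ once $\eps$ is small. Covering a bounded set by finitely many small balls, we see that almost surely
\begin{equation}\label{dense}
\operatorname{dist}\big(x,\{z:\pi_{z/\eps}\omega\in E\}\big)\to0\quad\text{locally uniformly in }x .
\end{equation}

\medskip\noindent{\bf Proof of Lemma \ref{lem:shape}:}
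Since $\gamma$ is nondecreasing, \eqref{crit} makes it finite everywhere. By the triangle inequality, for $x,y,x',y'\in B_R(0)$,
\begin{equation}\label{equi}
|\tau_\eps(x,y)-\tau_\eps(x',y')|\le L|x-x'|+L|y-y'|+2\eps\gamma(R/\eps).
\end{equation}
The last term tends to zero with $\eps$.

\smallskip\emph{Step 1: a limit along a ray, with positive probability.}
Fix $p\in\Q^d$. By \eqref{crit}, for $M$ large enough the event
\[
G=\{\tau(0,np)\le Mn\text{ for all integers }n\ge1\}
\]
has positive probability. For $\omega\in G$, let $n_1<n_2<\cdots$ be the integers $n\ge1$ with $\pi_{np}\omega\in G$, and put $S\omega=\pi_{n_1p}\omega$ and $f_k=\tau(0,n_kp)$. Then
\[
n_{j+k}=n_j+n_k\circ S^j,\qquad f_{j+k}\le f_j+f_k\circ S^j,\qquad f_1\le Mn_1 .
\]
By the Poincar\'e--Kac theorem, Kingman's theorem applies on $G$ to both sequences. So $f_k/k$ and $n_k/k$ have finite limits almost everywhere on $G$, the second being at least $1$. Hence $f_k/n_k$ converges to some $\ell(\omega)$, and $n_{k+1}/n_k\to1$. For $n_k\le n<n_{k+1}$, \eqref{equi} with $\eps=1$ gives
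\[
|\tau(0,np)-f_k|\le L|p|(n-n_k)+2\gamma(n|p|)=o(n).
\]
Thus $\tau(0,np)/n\to\ell$ almost everywhere on $G$.

\smallskip\emph{Step 2: a deterministic limit from every base point.}
Let $q(p)$ be any point in the support of the law of $\ell$ under $\Pm(\,\cdot\mid G)$. Given $\delta>0$, for $N$ large enough the event
\[
E=\{|\tau(0,np)/n-q(p)|\le\delta\text{ for all integers }n\ge N\}
\]
has positive probability. By \eqref{dense}, almost surely every $x$ is a limit of points $x_\eps$ with $\pi_{x_\eps/\eps}\omega\in E$. Take $n=\lfloor1/\eps\rfloor$. For small $\eps$, the number
\[
\tau_\eps(x_\eps,x_\eps+\eps np,\omega)=\eps\,\tau(0,np,\pi_{x_\eps/\eps}\omega)
\]
is within $\delta$ of $\eps n\,q(p)$. Since $\eps n\to1$, \eqref{equi} gives $\limsup_{\eps\to0}|\tau_\eps(x,x+p)-q(p)|\le\delta$. Taking countably many $\delta$ and $p$, we find that almost surely $\tau_\eps(x,x+p)\to q(p)$ for all $x\in\R^d$ and $p\in\Q^d$.

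\smallskip\emph{Step 3: conclusion.}
By \eqref{equi}, $q$ extends from $\Q^d$ to an $L$-Lipschitz function on $\R^d$, and the convergence holds locally uniformly in $(x,p)\in\R^d\times\R^d$. The triangle inequality makes $q$ subadditive. The identity $\tau_\eps(0,\lambda p)=\lambda\tau_{\eps/\lambda}(0,p)$ makes it positively homogeneous, and so convex. Finally $q(0)=0$ and $\tau_\eps(0,p)\ge|p|/\Lambda$, which gives the two bounds. \qed

\section{Convergence of the solutions}\label{sec:hom}

Define
\[
W=\{v:q(v)\le1\},\qquad \bar H(p)=\max_{v\in W}p\cdot v .
\]
The set $W$ is compact and convex, and $B_{1/L}(0)\subset W\subset B_\Lambda(0)$. So $\bar H$ is convex and positively homogeneous of degree one, and $|p|/L\le\bar H(p)\le\Lambda|p|$.

\medskip\noindent{\bf Proof of Theorem \ref{thm:crit}:}
Fix $\omega$ for which the convergence in Lemma \ref{lem:shape} holds, and fix $R,T>0$ and $\delta\in(0,1)$. Let $\eps$ be so small that
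\[
|\tau_\eps(y,z)-q(z-y)|\le\delta\qquad\text{for }y,z\in B_{R+\Lambda T+1}(0).
\]
We claim that for $|x|\le R$ and $0\le t\le T$, the Hausdorff distance between $\Gamma^\eps_{x,t}$ and $x+tW$ is at most $(2L+3)\Lambda\delta$. By \eqref{control} and the uniform continuity of $u_0$, this proves the theorem.

If $y\in\Gamma^\eps_{x,t}$, then $q(y-x)\le t+\delta$. So $y\in x+(t+\delta)W$, and $y$ is within $\Lambda\delta$ of $x+tW$.

Conversely, let $v\in W$. The point $y=x+\max(t-\delta,0)\,v$ is within $\Lambda\delta$ of $x+tv$, and $\tau_\eps(x,y)\le t$. A path may reach $y$ before time $t$, so we make it wait. Choose $z$ with $|z-y|=\delta$. Going from $y$ to $z$ and back gives an admissible loop whose duration is positive and at most $2(L+1)\delta$. Travel from $x$ to $y$ and then run around this loop repeatedly. The position at time $t$ belongs to $\Gamma^\eps_{x,t}$ and is within $2(L+1)\Lambda\delta$ of $y$. \qed

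\section{The volume of the reachable set}\label{sec:vol}

The following lemma is deterministic. It is \cite[Lemma 4.1]{NN} with a smaller constant, which allows a shorter proof. We use two standard facts. The flow of a bounded divergence-free $C^1$ field exists for all time and preserves Lebesgue measure. Nonempty compact sets satisfy the Brunn--Minkowski inequality $|A+B|^{1/d}\ge|A|^{1/d}+|B|^{1/d}$; see \cite{Ga}.

\begin{lemma}\label{lem:vol}
If $V$ is $C^1$, divergence-free and bounded by $V_\infty$, then $|\Gamma_{x,t}|\ge|B_{t/2}(0)|$ for all $x\in\R^d$ and $t>0$.
\end{lemma}

\noindent{\bf Proof:}
Let $\Phi_s$ be the flow of $-V$, and let $K$ be a Lipschitz constant for $V$ on $B_{\Lambda t}(x)$. Put $h=t/N$, with the integer $N$ so large that $Kh\le1$. Take $0\le k<N$, $y\in\Gamma_{x,kh}$ and $|v|\le1/2$. For $0\le s\le h$, both $\Phi_s(y)$ and $X(s)=\Phi_s(y)+sv$ lie in $B_{\Lambda t}(x)$, so
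\[
|X'+V(X)|=|v+V(\Phi_s(y)+sv)-V(\Phi_s(y))|\le(1+Kh)|v|\le1 .
\]
Thus $X$ is admissible, and $\Gamma_{x,(k+1)h}\supset\Phi_h(\Gamma_{x,kh})+B_{h/2}(0)$. The two facts above give
\[
|\Gamma_{x,(k+1)h}|^{1/d}\ge|\Gamma_{x,kh}|^{1/d}+|B_{h/2}(0)|^{1/d}.
\]
Now sum over $k$. \qed

\section{Bounding the travel times by compactness}\label{sec:upper}

The main step is also deterministic.

\begin{lemma}\label{lem:key}
Let $V_n$ be divergence-free $C^1$ fields with $|V_n|\le V_\infty$, and let $\tau^n$ be their travel times. Suppose that $V_n\to0$ weakly-$*$ in $L^\infty(\R^d)$. If $x_n\to x$ and $y_n\to y$, then
\[
\limsup_{n\to\infty}\tau^n(x_n,y_n)\le|x-y| .
\]
\end{lemma}

We use the compactness theorem for $BV$ \cite[Theorem 3.23]{AFP}: a uniformly bounded sequence of functions, whose gradients are measures of uniformly bounded mass on each compact set, has a subsequence converging in $L^1_{\rm loc}$.

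\medskip\noindent{\bf Proof of Lemma \ref{lem:key}:}
Suppose that $\tau^n(x_n,y_n)\ge T$ along a subsequence, where $0<T<\infty$. We must show that $T\le|x-y|$. Pass to this subsequence and put
\[
\theta_n(z)=\min\{\tau^n(x_n,z),\,T\}.
\]

\smallskip\emph{Step 1: compactness.}
Fix a constant vector $a$ with $|a|\le1$, and let $\Phi_h$ be the flow of $a-V_n$. Its trajectories are admissible, so $\theta_n\circ\Phi_h\le\theta_n+h$ for $h>0$. Multiply by a nonnegative $\varphi\in C_c^\infty(\R^d)$ and integrate. Since $\Phi_h$ preserves volume,
\[
\int\theta_n\,\frac{\varphi\circ\Phi_{-h}-\varphi}{h}\,dz\le\int\varphi\,dz .
\]
Letting $h\to0$, we obtain
\begin{equation}\label{weak}
\mu_{n,a}(\varphi):=\int\varphi\,dz+\int\theta_n\,(a-V_n)\cdot D\varphi\,dz\ge0 .
\end{equation}
So the distribution $\mu_{n,a}=1-\dv(\theta_n(a-V_n))$ is a nonnegative measure. Its mass on a compact set is at most $\int\varphi+\Lambda T\int|D\varphi|$, for any fixed cutoff $\varphi$ equal to $1$ on that set. This bound does not depend on $n$, and
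\[
\partial_i\theta_n=\mu_{n,0}-\mu_{n,e_i},\qquad i=1,\dots,d .
\]
Hence, along a further subsequence, $\theta_n\to\theta$ in $L^1_{\rm loc}$.

\smallskip\emph{Step 2: the limit is $1$-Lipschitz.}
We have
\[
\int\theta_nV_n\cdot D\varphi\,dz=\int(\theta_n-\theta)V_n\cdot D\varphi\,dz+\int V_n\cdot(\theta D\varphi)\,dz\longrightarrow0,
\]
by the strong convergence of $\theta_n$ and the weak convergence of $V_n$. So \eqref{weak} gives $a\cdot D\theta\le1$ in the sense of distributions, for all $|a|\le1$. Every mollification of $\theta$ is then $1$-Lipschitz, and we may take $\theta$ itself to be $1$-Lipschitz.

\smallskip\emph{Step 3: the values at $x$ and $y$.}
Fix $s>0$, and let $A_n\subset B_{\Lambda s}(x_n)$ be the set reachable from $x_n$ at time $s$ with drift $V_n$. On $A_n$ we have $\theta_n\le s$, and $|A_n|\ge|B_{s/2}(0)|$ by Lemma \ref{lem:vol}. Averaging the inequality $\theta(x)\le\theta(z)+|z-x|$ over $z\in A_n$ gives
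\[
\theta(x)\le s+\frac{1}{|B_{s/2}(0)|}\int_{B_{\Lambda s}(x_n)}|\theta-\theta_n|\,dz+\Lambda s+|x_n-x| .
\]
Let $n\to\infty$ and then $s\to0$ to get $\theta(x)\le0$.

Next, let $A_n'$ be the set of points from which $y_n$ is reachable at time $s$. On $A_n'$ we have $\theta_n\ge T-s$, by the triangle inequality. Reversing time shows that $A_n'$ is the set reachable from $y_n$ at time $s$ with drift $-V_n$. So $A_n'\subset B_{\Lambda s}(y_n)$ and $|A_n'|\ge|B_{s/2}(0)|$, and the same averaging gives $\theta(y)\ge T$. Therefore $T\le\theta(y)-\theta(x)\le|x-y|$. \qed

\medskip\noindent{\bf Proof of Theorem \ref{thm:main}:}
By the ergodic theorem, almost surely $V(\cdot/\eps,\omega)\to\E[\hat V]=0$ weakly-$*$. Fix such an $\omega$ with $\dv V=0$. If \eqref{crit} failed for $L=1$, rescaling would give $\delta>0$, $\eps_n\to0$ and $x_n,y_n\in B_1(0)$ with
\[
\tau_{\eps_n}(x_n,y_n)\ge|x_n-y_n|+\delta .
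\]
Along a subsequence $x_n$ and $y_n$ converge, which contradicts Lemma \ref{lem:key} for $V_n=V(\cdot/\eps_n,\omega)$. So Theorem \ref{thm:crit} applies with $L=1$. \qed

\medskip\noindent{\bf Proof of Proposition \ref{prop:NN}:}
Choose $L$ and $\rho_0$ so that the event
\[
E=\{\tau(x,y)\le L\rho\text{ whenever }\rho\ge\rho_0\text{ and }x,y\in B_\rho(0)\}
\]
has positive probability. Fix $\omega$ satisfying \eqref{dense}, and let $\delta>0$. For large $R$, each $x\in B_R(0)$ is within $\delta R$ of a point $z$ with $\pi_z\omega\in E$. For any $y$, both $x$ and $y$ lie in $B_\rho(z)$ with $\rho=|x-y|+\delta R\ge\rho_0$. Hence $\tau(x,y)\le L|x-y|+L\delta R$, and so $\gamma(R)\le L\delta R$. \qed

\end{document}
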